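\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Suspension splitting of $6$-manifolds]{A short proof of the suspension splitting of $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P15, 55P40, 57R19}
\keywords{$6$-manifolds, suspension, homotopy decomposition, Moore spaces}

\begin{abstract}
Huang decomposed the double suspension of a simply connected closed $6$-manifold whose homology has no $2$- or $3$-torsion. We give a short proof of his theorem, which works after a single suspension. We construct one map onto each wedge summand and add these maps together. The argument needs no homology decomposition and no computation with Whitehead products.
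\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Simply connected closed $6$-manifolds were classified by Wall \cite{Wal}, Jupp \cite{Jup} and Zhubr \cite{Zhu} in terms of algebraic invariants. For the study of cohomology theories and mapping spaces, it is often more convenient to know a wedge decomposition of a suspension of the manifold. So and Theriault \cite{ST} obtained such decompositions in dimension $4$.

In dimension $6$, Huang \cite{Hua1} decomposed the double suspension when the homology has no $2$- or $3$-torsion. Cutler and So \cite{CS} then decomposed the single suspension after localization away from $2$, with $3$-torsion allowed. Li and Zhu studied the single suspension \cite{LZ1} and the triple suspension \cite{LZ2} in the presence of $2$-torsion. The arguments of \cite{Hua1, CS, LZ1} build the manifold in stages by a homology decomposition, and analyse the attaching map at each stage. For the top cell, \cite{Hua1} and \cite{CS} compute homotopy groups of Moore spaces by the theorems of Cohen, Moore and Neisendorfer. The Whitehead products in its attaching map are removed by a second suspension in \cite{Hua1}, by cup products in \cite{CS}, and by James--Hopf invariants in \cite{LZ1}.

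The purpose of this paper is to prove the main theorem of \cite{Hua1} without any of these steps. Throughout, $M$ is a simply connected closed $6$-manifold. We take it to be smooth; Remark \ref{toprem} covers topological manifolds. Coefficients are integral unless indicated. Duality gives
\begin{equation}\label{HMeq}
H_n(M)\cong\left\{\begin{array}{ll}
\Z & n=0,6,\\
\Z^{d}\oplus T & n=2,\\
\Z^{2m}\oplus T & n=3,\\
\Z^{d} & n=4,\\
0&\hbox{otherwise},
\end{array}\right.
\end{equation}
for a finite group $T=\bigoplus_{j=1}^{\ell}\Z/q_j$. Let $P^n(q)=S^{n-1}\cup_q e^n$ be the Moore space, and put $P^n(T)=\bigvee_j P^n(q_j)$.

\begin{theorem}\label{mainthm}
Suppose that the group $T$ in \eqref{HMeq} has order prime to $6$. Let $c$ be the rank of the cup square $H^2(M;\Z/2)\to H^4(M;\Z/2)$, so that $0\leq c\leq d$, and set
\[
R=\bigvee_{i=1}^{2m}S^4\vee P^5(T)\vee P^4(T).
\]
If $d=0$, then $\Sigma M\simeq S^7\vee R$. For $d\geq 1$ there are three cases.
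\begin{itemize}
\item If $c=0$, then for some complex $W_0=(S^3\vee S^5)\cup e^7$,
\[
\Sigma M\simeq W_0\vee\bigvee_{j=1}^{d-1}(S^3\vee S^5)\vee R.
\]
\item If $c=d$, then for some complex $W_d=\Sigma\CP^2\cup e^7$,
\[
\Sigma M\simeq W_d\vee\bigvee_{i=1}^{d-1}\Sigma\CP^2\vee R.
\]
\item If $0<c<d$, then for some complex $W_c=(\Sigma\CP^2\vee S^3\vee S^5)\cup e^7$,
\[
\Sigma M\simeq W_c\vee\bigvee_{i=1}^{c-1}\Sigma\CP^2\vee\bigvee_{j=1}^{d-c-1}(S^3\vee S^5)\vee R.
\]
\end{itemize}
\end{theorem}

Since $\Sigma R=\bigvee_{i=1}^{2m}S^5\vee P^6(T)\vee P^5(T)$, suspending these three equivalences gives exactly the decompositions of $\Sigma^2M$ in \cite[Theorem 1.1]{Hua1}. In view of \cite{CS, LZ1}, we do not claim that the use of a single suspension is new. Our contribution is the proof.

The idea is to map \emph{out} of the suspended $4$-skeleton of $M$ to each expected summand, and to add the maps. The top cell of $\Sigma M$ is attached by a suspension, and composition with a suspension is additive. Hence the new attaching map is the sum of its components, and no Whitehead products occur. The maps to the summands of $R$ are constructed on all of $\Sigma M$, so their components vanish. The other components lie in cyclic groups, where Euclid's algorithm applies. Apart from textbook theorems, we use only the classical groups (see \cite{Tod})
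\begin{equation}\label{stemeq}
\pi_{n+1}(S^n)=\Z/2\{\eta_n\},\quad \pi_{n+2}(S^n)=\Z/2\{\eta_n\eta_{n+1}\}\quad(n\geq3),\qquad \pi_6(S^3)\cong\Z/12,
\end{equation}
where $\eta_n$ is the $(n-2)$-fold suspension of the Hopf map $\eta_2$.

Several ingredients come from earlier work. The closest to our method is \cite[Section 2]{Hua3}, where Huang splits suspensions of finite complexes at large primes by lifting cohomology classes and adding the resulting maps. He uses there the fibre of a degree map of a sphere, a space familiar from \cite{CMN}. Lemma \ref{moorelemma} is a low-dimensional version of this idea. Lemma \ref{euclidlemma} is a form of the matrix method of \cite{Hua2}. Lemma \ref{S4lemma} uses the framed $3$-spheres behind Wall's connected sum decomposition \cite{Wal}, but not the decomposition itself. Lemma \ref{cplemma} is classical obstruction theory going back to Steenrod \cite{Ste}.

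Section \ref{sec:red} reduces the theorem to the construction of a family of maps, and Section \ref{sec:maps} constructs them. Theorem \ref{mainthm} is proved in Section \ref{sec:proof}. Two small consequences of \eqref{stemeq} are verified in Section \ref{sec:groups}.

\section{Reducing to maps out of the $4$-skeleton}\label{sec:red}

In \eqref{HMeq} the group $H_4(M)$ is free and $H_5(M)=0$. So a minimal cell structure \cite[Proposition 4C.1]{Hat} gives
\[
M\simeq Y\cup_f e^6,
\]
where $Y$ is a simply connected finite complex of dimension at most $4$. We identify the homology and cohomology of $Y$ with those of $M$ in degrees at most $4$.

For a based space $B$, the suspension coordinate makes $[\Sigma Y,B]$ a group. We write it additively, although it need not be abelian. A sum of maps induces the sum of the induced homomorphisms on reduced homology and cohomology. For $g\colon\Sigma Y\to B$, put
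\[
o(g)=g\circ\Sigma f\in\pi_6(B).
\]
This class vanishes when $g$ extends over $\Sigma M$. The map $\Sigma f$ preserves the suspension coordinate, and therefore
\begin{equation}\label{addeq}
o(g+g')=o(g)+o(g').
\end{equation}

Call a finite family of maps $g_i\colon\Sigma Y\to B_i$ to simply connected CW-complexes a \emph{splitting family} if
\[
(g_{i*})_i\colon\widetilde H_*(\Sigma Y)\longrightarrow\bigoplus_i\widetilde H_*(B_i)
\]
is an isomorphism.

\begin{lemma}\label{sumlemma}
Let $(g_i)$ be a splitting family, and let $I$ be a set of indices such that $o(g_i)=0$ for all $i\notin I$. Then
\[
\Sigma M\simeq\Big(\big(\bigvee_{i\in I}B_i\big)\cup e^7\Big)\vee\bigvee_{i\notin I}B_i.
\]
\end{lemma}
\begin{proof}
Let $\iota_i$ be the inclusion of $B_i$ into the wedge of all the targets, and put $g=\sum_i\iota_i\circ g_i$, summing in any fixed order. This map is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. So $\Sigma M$ is equivalent to the mapping cone of $g\circ\Sigma f$. By \eqref{addeq},
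\[
g\circ\Sigma f=\sum_{i\in I}\iota_i\circ o(g_i),
\]
and this class factors through $\bigvee_{i\in I}B_i$.
\end{proof}

\begin{lemma}\label{euclidlemma}
Suppose that $\pi_6(B)$ is finite cyclic. In a splitting family, the members with target $B$ can be replaced by other maps to $B$ so that the family is still splitting and at most one of these members has $o(g_i)\neq0$.
\end{lemma}
\begin{proof}
Fix a generator $\gamma$ of $\pi_6(B)$. For the members with target $B$, write $o(g_i)=a_i\gamma$ with integers $a_i\geq0$. If $a_i\geq a_j>0$ for some $i\neq j$, replace $g_i$ by $g_i-g_j$. On homology this is an elementary row operation, so the family is still splitting. By \eqref{addeq} we may replace $a_i$ by $a_i-a_j$. The sum of the $a_i$ decreases, so the process stops, and then at most one $a_i$ is nonzero.
\end{proof}

\section{Realizing the homology of $M$ after one suspension}\label{sec:maps}

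From now on we identify $\widetilde H_{n+1}(\Sigma X)$ with $\widetilde H_n(X)$, and likewise in cohomology.

\subsection{Maps to $S^4$}

\begin{lemma}\label{S4lemma}
Every homomorphism $H_3(M)\to\Z$ is induced by a map $\Sigma M\to S^4$.
\end{lemma}
\begin{proof}
By Poincar\'e duality, the homomorphism is intersection with a class $a\in H_3(M)$. Since $M$ is simply connected, the Hurewicz map $\pi_3(M)\to H_3(M)$ is onto. By general position, $a$ is then represented by a smoothly embedded $S^3$ in the $7$-manifold $M\times(0,1)$. Its normal bundle is trivial because $\pi_2(SO(4))=0$, so it has a tubular neighbourhood $S^3\times D^4$.

Regard $M\times(0,1)$ as an open subset of the unreduced suspension of $M$. Project the neighbourhood to $D^4/\partial D^4=S^4$, and send its complement to the base point. This Pontryagin--Thom map pulls a generator of $H^4(S^4)$ back to the Poincar\'e dual of $a$. After a reflection of $S^4$ if necessary, it induces the given homomorphism.
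\end{proof}

\begin{remark}\label{toprem}
Smoothness is used only in this lemma. If $M$ is a topological manifold, it is homeomorphic to the connected sum of $m$ copies of $S^3\times S^3$ and a manifold with finite $H_3$, by \cite{Jup}. Collapsing onto one copy and projecting to a factor gives $2m$ maps $M\to S^3$, which induce a basis of $\Hom(H_3(M),\Z)$. So the lemma, and with it Theorem \ref{mainthm}, holds in this case too.
\end{remark}

\subsection{Maps to Moore spaces}

\begin{lemma}\label{moorelemma}
Let $n=2$ or $3$, and let $q$ be prime to $6$. Every homomorphism $\varphi\colon H_n(M)\to\Z/q$ is induced by a map $\Sigma M\to P^{n+2}(q)$, for a suitable identification $H_{n+1}(P^{n+2}(q))\cong\Z/q$.
\end{lemma}
\begin{proof}
Let $F$ be the homotopy fibre of the degree $q$ map of $S^{n+1}$. By Lemma \ref{fibrelemma}, its only nonzero homotopy group in degrees at most $5$ is $\pi_n(F)\cong\Z/q$. Thus the Postnikov map $F\to K(\Z/q,n)$ is $6$-connected. Choose a class in $H^n(M;\Z/q)$ that evaluates to $\varphi$. Since $\dim M=6$, it lifts to a map $h\colon M\to F$, and $h$ induces $\varphi$ on $H_n$.

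The homotopy fibre of any map maps canonically to the loop space of its mapping cone. Here this gives $F\to\Omega P^{n+2}(q)$, whose restriction to $\Omega S^{n+1}$ is the looped inclusion of the bottom cell. It is therefore onto on $\pi_n$, and so bijective on $\pi_n$, as both groups have order $q$. By the Hurewicz theorem, its adjoint $\varepsilon\colon\Sigma F\to P^{n+2}(q)$ is an isomorphism on $H_{n+1}$. The required map is $\varepsilon\circ\Sigma h$.
\end{proof}

\subsection{Maps to $\Sigma\CP^2$, $S^3$ and $S^5$}

Let $u\in H^2(\CP^2)$ be the standard generator.

\begin{lemma}\label{cplemma}
Let $x\in H^2(Y)$ and $y\in H^4(Y)$.
\begin{enumerate}
\item Some map $\Sigma Y\to S^5$ pulls the generator back to $y$.
\item If $y-x^2\in2H^4(Y)$, some map $g\colon\Sigma Y\to\Sigma\CP^2$ pulls $u$ and $u^2$ back to $x$ and $y$.
\item If $x^2\in2H^4(Y)$, some map $\Sigma Y\to S^3$ pulls the generator back to $x$.
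\end{enumerate}
\end{lemma}
\begin{proof}
Since $\dim Y\leq4$, cellular approximation in $K(\Z,4)$ and $K(\Z,2)=\CP^\infty$ represents each $z\in H^4(Y)$ by a map $k_z\colon Y\to S^4$, and represents $x$ by a map $h\colon Y\to\CP^2$. For (1), take $\Sigma k_y$.

For (2), write $y=x^2+2z$. The top cell of $\Sigma\CP^2$ is attached by $\eta_3$, which has order $2$. So there is a map $\zeta\colon S^5\to\Sigma\CP^2$ of degree $2$ on that cell. Take $g=\Sigma h+\zeta\circ\Sigma k_z$.

For (3), apply (2) with $y=0$. The pair $(\Sigma\CP^2,S^3)$ is $4$-connected and $\dim\Sigma Y\leq5$. Hence the only obstruction to deforming $g$ into $S^3$ is the primary one, in $H^5(\Sigma Y;\pi_5(\Sigma\CP^2,S^3))=H^5(\Sigma Y)$. It is the pullback of $u^2$ under $g$, which is zero.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We first choose bases. The group $H^2(M)=\Hom(H_2(M),\Z)$ is free of rank $d$, and $H^4(M)$ is an extension of $\Hom(H_4(M),\Z)\cong\Z^d$ by a copy of $T$. Since $T$ has odd order, the reductions modulo $2$ of these two free groups are $H^2(M;\Z/2)$ and $H^4(M;\Z/2)$. Take bases of these vector spaces in which the cup square, a linear map of rank $c$, is diagonal. The bases lift to the free groups, because $GL_d(\Z)\to GL_d(\Z/2)$ is onto. We obtain a basis $x_1,\dots,x_d$ of $H^2(M)$, and classes $y_1,\dots,y_d\in H^4(M)$ giving a basis of $\Hom(H_4(M),\Z)$, such that
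\[
y_i-x_i^2\in2H^4(M)\quad(i\leq c),\qquad x_i^2\in2H^4(M)\quad(i>c).
\]

Now take the following maps out of $\Sigma Y$.
\begin{itemize}
\item[(a)] For each $i\leq c$, a map to $\Sigma\CP^2$ realizing $x_i$ and $y_i$. For each $i>c$, a map to $S^3$ realizing $x_i$ and a map to $S^5$ realizing $y_i$. These exist by Lemma \ref{cplemma}.
\item[(b)] The restrictions of $2m$ maps $\Sigma M\to S^4$ inducing a basis of $\Hom(H_3(M),\Z)$. These exist by Lemma \ref{S4lemma}.
\item[(c)] For $n=2,3$ and each $j$, the restriction of a map $\Sigma M\to P^{n+2}(q_j)$ inducing the projection of $H_n(M)$ onto its summand $\Z/q_j$ in \eqref{HMeq}. These exist by Lemma \ref{moorelemma}.
\end{itemize}
For each $n=2,3,4$, the homomorphisms induced on $H_n(Y)$ consist of a basis of $\Hom(H_n(Y),\Z)$ together with the projections onto the finite cyclic summands of $H_n(Y)$. So the maps form a splitting family.

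The maps in (b) and (c) extend over $\Sigma M$, so $o$ vanishes on them. The wedge of their targets is $R$. The groups $\pi_6(S^3)$, $\pi_6(S^5)$ and $\pi_6(\Sigma\CP^2)$ are finite cyclic, by \eqref{stemeq} and Lemma \ref{cycliclemma}. By Lemma \ref{euclidlemma}, we may therefore assume that $o$ is nonzero on at most one map to each of $S^3$, $S^5$ and $\Sigma\CP^2$. Let $I$ contain one index for each of these three targets that occurs in (a), chosen so that $o(g_i)=0$ for $i\notin I$. There are $c$ targets $\Sigma\CP^2$, and $d-c$ each of $S^3$ and $S^5$. Lemma \ref{sumlemma} now gives the stated decomposition in every case, including $d=0$, where $I$ is empty.
\end{proof}

\begin{remark}
The refinement for $d=1$ in \cite[Theorem 1.3]{Hua1} is a separate statement, which we do not treat. In the version cited it needs a correction when $x_1^2$ is even. The smooth quadric $Q\subset\CP^4$ is not spin and has $x_1^2=\pm2y_1$, so that statement would give $\Sigma^2Q\simeq S^4\vee\Sigma^4\CP^2$. But $\mathcal P^1x_1=x_1^3$ is nonzero modulo $3$, whereas $\mathcal P^1$ vanishes on this wedge.
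\end{remark}

\section{Two computations of homotopy groups}\label{sec:groups}

It remains to check the two facts quoted above. The first is the only place where we use that $T$ has no $3$-torsion.

\begin{lemma}\label{fibrelemma}
Let $n=2$ or $3$, let $q$ be prime to $6$, and let $F$ be the homotopy fibre of the degree $q$ map of $S^{n+1}$. Then $\pi_n(F)\cong\Z/q$, and $\pi_i(F)=0$ for all other $i\leq5$.
\end{lemma}
\begin{proof}
The degree $q$ map induces multiplication by $q$ on $\pi_i(S^{n+1})$ for $i\leq6$. For $S^3$ this holds because $S^3$ is a topological group, and for $S^4$ because all the classes in this range are suspensions. Multiplication by $q$ is injective on $\pi_{n+1}(S^{n+1})$, with cokernel $\Z/q$. It is bijective for $n+2\leq i\leq6$, since by \eqref{stemeq} these groups are killed by $12$. The long exact sequence of the fibration gives the result.
\end{proof}

The second fact is contained in Mukai's computation $\pi_6(\Sigma\CP^2)\cong\Z/6$ \cite{Muk}, but has a direct proof.

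\begin{lemma}\label{cycliclemma}
The group $\pi_6(\Sigma\CP^2)$ is finite cyclic.
\end{lemma}
\begin{proof}
By homotopy excision \cite[Proposition 4.28]{Hat}, the characteristic map of the $5$-cell induces an isomorphism $\pi_5(S^4)\cong\pi_6(D^5,S^4)\to\pi_6(\Sigma\CP^2,S^3)$. Under it, the boundary map to $\pi_5(S^3)$ sends $\eta_4$ to $\eta_3\eta_4\neq0$, and so is injective. Hence $\pi_6(\Sigma\CP^2)$ is a quotient of $\pi_6(S^3)\cong\Z/12$.
\end{proof}

\end{document}
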